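# Dilations of symmetric Markov semigroups on arbitrary von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhancet proved that every symmetric Markov semigroup of Fourier multipliers on a locally compact group dilates to a continuous group of weight-preserving automorphisms. We remove both the group and the multiplier hypothesis. The conclusion holds for every symmetric Markov semigroup on every von Neumann algebra with a normal semifinite faithful weight, and the dilation can be taken Markov in both time directions. Without symmetry, a dilation exists exactly when each operator of the semigroup is factorizable. We also show that symmetry cannot be dropped from Arhancet's theorem on any connected nonabelian group, and that its injectivity assertion does not extend to all injective algebras.

## 1. Introduction

### Definitions

All weights are normal, semifinite and faithful unless stated otherwise. No separability or σ-finiteness is assumed. For a weight $\varphi$ on $N$, put $\mathfrak n_\varphi=\{x:\varphi(x^*x)<\infty\}$ and $\mathfrak m_\varphi=\operatorname{span}\mathfrak n_\varphi^*\mathfrak n_\varphi$. Let $\Lambda:\mathfrak n_\varphi\to L^2(N)$ be the GNS map and $\|x\|_2=\|\Lambda x\|$.

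A *Markov map* $T:(N,\varphi)\to(M,\psi)$ is a normal unital completely positive map that satisfies $\psi\circ T=\varphi$ and intertwines the modular groups. It induces a contraction $\hat T:\Lambda x\mapsto\Lambda Tx$, which determines $T$. A *Markov semigroup* is a point-weak* continuous semigroup $(T_t)_{t\ge0}$ of Markov maps on $N$ with $T_0=\mathrm{id}$.

A Markov map on $N$ is *symmetric* if $\hat T$ is selfadjoint. This is also called GNS symmetry or detailed balance. In this case the modular condition is automatic: $\hat T$ commutes with the Tomita operator, hence with its adjoint, hence with the modular operator.

An *embedding* is a Markov $*$-homomorphism $j:N\to M$. Takesaki's theorem gives a $\psi$-preserving conditional expectation $E$ onto $j(N)$. The Markov map $j^\dagger=j^{-1}E$ induces $\hat j^{\,*}$ on $L^2$. Following [AD], a map on $N$ is *factorizable* if it equals $j_0^\dagger j_1$ for two embeddings into the same $(M,\psi)$.

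A *dilation* of $(T_t)$ consists of an embedding $J:(N,\varphi)\to(M,\psi)$ and a point-weak* continuous group $(U_t)_{t\in\mathbb R}$ of $\psi$-preserving automorphisms of $M$ such that
$$T_t=J^\dagger U_tJ\qquad(t\ge0).$$

A *process* is a family $(j_k)_{k\in K}$ of embeddings of $N$ into one $(M,\psi)$. If $K\subset\mathbb R$, Takesaki's theorem gives expectations $E_{\le r}$ and $E_{\ge r}$ onto the algebras generated by the $j_k(N)$ with $k\le r$ and $k\ge r$, respectively. We call the process *Markov* if
$$E_{\le r}\,j_t=j_rj_r^\dagger j_t,\qquad E_{\ge t}\,j_r=j_tj_t^\dagger j_r\qquad(r\le t\text{ in }K).\tag{1.1}$$
These are the standard and reversed Markov properties used in noncommutative harmonic analysis.

### Known results

For infinite weights, dilations have been constructed for particular classes of maps. Arhancet treated symmetric semigroups of Fourier multipliers on $\mathrm{VN}(G)$ with the Plancherel weight [A1, Theorem 3.1]. His algebra $M$ is injective when $G$ is amenable. He later treated measurable Schur multipliers [A3], and Markov dilations for Fourier multipliers [A4]. Duquet and Le Merdy [DL] dilated single symmetric Fourier multipliers on arbitrary locally compact groups, extending work of Ricard [R].

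The best general existence theorem I know requires a **finite trace**. Dabrowski [Da] and, independently, Junge, Ricard and Shlyakhtenko (unpublished; see the introduction of [Da]) constructed Markov dilations of all symmetric semigroups in that setting. Dabrowski also covers certain nonsymmetric semigroups.

For a faithful normal **state**, Arhancet [A2] proved that a semigroup of factorizable maps has a dilation. The discrete-time version is due to Haagerup and Musat [HM], who also found nondilatable nonsymmetric semigroups on matrices. Le Merdy and Zadeh [LZ] found a single nondilatable Fourier multiplier on a discrete group.

### New results

**Theorem A.** *Let $N$ be any von Neumann algebra and $\varphi$ any weight on it. Every symmetric Markov semigroup $(T_t)$ on $(N,\varphi)$ has a dilation for which the process $j_t=U_tJ$ generates $M$ and satisfies*
$$E_{\le r}\,j_t=j_rT_{t-r},\qquad E_{\ge t}\,j_r=j_tT_{t-r}\qquad(r\le t).$$
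*If $\varphi$ is a state, so is $\psi$. If $\varphi$ is a trace, so is $\psi$.*

This contains the existence and trace assertions of [A1], the existence assertions of [A3, A4], and the symmetric finite-trace theorem. It also covers all symmetric semigroups for infinite traces, and all GNS-symmetric semigroups on type III algebras.

**Theorem B.** *A Markov semigroup on an arbitrary $(N,\varphi)$ has a dilation if and only if every $T_t$ is factorizable. The process $(U_tJ)$ can then be chosen to be Markov and to generate $M$.*

This extends [A2] from states to weights and includes the two Markov properties. The next results mark the limits of Theorem A.

**Theorem C.** *Let $G$ be a connected locally compact group. Every Markov semigroup of Fourier multipliers on $\mathrm{VN}(G)$ has a dilation if and only if $G$ is abelian. If $G$ is nonabelian, there is a norm continuous such semigroup for which no $T_t$ with $t>0$ is factorizable.*

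**Theorem D.**

1. *There is a norm continuous symmetric Markov semigroup on $L^\infty[0,1]\otimes M_{16}(\mathbb C)$, with its usual trace, that has no dilation with $M$ injective.*
2. *If $(N,\varphi)=(B(H),\mathrm{Tr})$, then in Theorem A one can take $M=L^\infty(\Omega,\mu)\,\bar\otimes\,B(H)$, $\psi=\mu\otimes\mathrm{Tr}$ and $J(x)=1\otimes x$, with $\mu$ a probability measure.*

The injectivity clause is the only part of [A1, Theorem 3.1] that Theorem A does not recover. By Theorem D(1), it has no analogue for general injective $N$. Part (2) is included for contrast. For matrices it is due to Kümmerer and Maassen [KM], and Das [Ds] gives closely related Hudson–Parthasarathy dilations on $B(H)$.

**Method.** Free semicircular noise, bounded approximation of the generator, and construction of a process through its moments are ideas from the finite-trace work cited above. Operator-valued semicircular elements are due to Speicher and Shlyakhtenko [Sh]; see [KW] for a version with weights. To handle general weights, we prove a reconstruction lemma based on Tomita algebras. It gives both the semicircular extension and a compactness theorem for processes.

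## 2. Reconstruction from moments

### Modular facts

We use standard modular theory; see [St, §2] and [T, Chapters VI–VIII]. Write $\sigma$ for modular groups and $\mathcal J$ for modular conjugations. Let $N_a$ be the $*$-algebra of entire elements, and put
$$\mathcal I=\{a\in N_a:\sigma_z(a)\in\mathfrak m_\varphi\text{ for all }z\in\mathbb C\}.$$
The space $\mathfrak n_\varphi$ is a right $N_a$-module and $\mathfrak m_\varphi$ is an $N_a$-bimodule. For $x\in\mathfrak n_\varphi$, $a\in\mathfrak m_\varphi$ and $y\in N_a$,
$$\Lambda(xy)=\mathcal J\sigma_{i/2}(y)^*\mathcal J\Lambda(x),\qquad \varphi(ya)=\varphi(a\,\sigma_{-i}(y)).\tag{2.1}$$

Thus $\mathcal I$ is a $*$-ideal of $N_a$. It is weak* dense, since it contains all products of two elements of the Tomita algebra of $\varphi$. By Kaplansky's theorem, fix selfadjoint contractions $e_\mu\in\mathcal I$ converging strongly to $1$. Markov maps commute with every $\sigma_z$ and respect the classes $N_a$ and $\mathcal I$.

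We use three further facts.

**(F1)** Let $a=\sum_k x_k^*y_k$ with $x_k,y_k\in\mathfrak n_\varphi$, and let $p,q\in N_a$. By (2.1),
$$|\varphi(paq)|\le\|\sigma_{-i/2}(p)\|\,\|\sigma_{i/2}(q)\|\sum_k\|x_k\|_2\|y_k\|_2 .$$
Also $\varphi(aq)=\theta_a(\sigma_{i/2}(q))$, where $\theta_a(y)=\sum_k\langle\mathcal Jy^*\mathcal J\Lambda y_k,\Lambda x_k\rangle$ is a normal functional.

**(F2)** If $\mathcal C\subset\mathcal I$ is a weak* dense $*$-subalgebra invariant under all $\sigma_z$, then $\Lambda(\mathcal C)$ is dense in $L^2(N)$. Indeed, by (2.1) its closure is invariant under $N$ and $N'$. It is therefore the range of a central projection $z$, and $(1-z)\mathcal C=0$ forces $z=1$.

**(F3)** (Pedersen–Takesaki; [St, Theorem 6.2].) Suppose a normal semifinite weight, not assumed faithful, is invariant under $\sigma^\varphi$ and agrees with $\varphi$ on all $a^*a$ with $a\in\mathcal I$. Then it equals $\varphi$.

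**Lemma 2.1.**

(a) *If $\eta$ is a symmetric Markov map, then $\varphi(\eta(x)y)=\varphi(x\eta(y))$ whenever $x,y\in N_a$ and one of them belongs to $\mathcal I$.*

(b) *For Markov maps $S_\nu,S$ on $N$, we have $\hat S_\nu\to\hat S$ weakly if and only if $S_\nu(x)\to S(x)$ weak\* for all $x\in N_a$. We then write $S_\nu\to S$.*

*Proof.* (a) Let $x\in\mathcal I$. By symmetry, the normal functionals $\theta_{\eta(x)}$ and $\theta_x\circ\eta$ agree on $\mathcal I$, hence everywhere. Evaluate them at $\sigma_{i/2}(y)$. The other case follows by taking adjoints.

(b) For $a,x\in\mathcal I$ we have $\langle\hat S\Lambda x,\Lambda a^*\rangle=\theta_a(S\sigma_{i/2}x)$. By (F1) and (F2), the functionals $\theta_a$ separate the points of $N$, so they are norm dense in $N_*$. Thus weak convergence of $\hat S_\nu$ is equivalent to pointwise weak* convergence on $\mathcal I$.

Assume this convergence. Let $x\in N_a$ and let $f$ be a normal state. Then $xe_\mu\in\mathcal I$ and $(1-e_\mu)^2\in1+\mathcal I$. Since all the maps are unital, Cauchy–Schwarz gives
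$$\limsup_\nu|f(S_\nu x)-f(Sx)|\le2\|x\|\,f\big(S((1-e_\mu)^2)\big)^{1/2}.$$
The right side tends to $0$ along $\mu$. ∎

### The reconstruction lemma

Let $\mathcal P$ be a unital $*$-algebra with a group $(\sigma_z)_{z\in\mathbb C}$ of algebra automorphisms satisfying $\sigma_z(p)^*=\sigma_{\bar z}(p^*)$. Let $\iota_k:N_a\to\mathcal P$, $k\in K$, be unital $*$-homomorphisms intertwining the $\sigma_z$. Let $\mathcal B$ be the two-sided ideal generated by all $\iota_k(\mathcal I)$.

**Lemma 2.2.** *Let $\omega:\mathcal B\to\mathbb C$ be linear with $\omega(b^*b)\ge0$, and put $\|b\|_\omega=\omega(b^*b)^{1/2}$. Assume that for all $b,c\in\mathcal B$, $p\in\mathcal P$ and $k\in K$:*

- **(R1)** $\|pb\|_\omega\le C_p\|b\|_\omega$, *with* $C_{\iota_k(x)}=\|x\|$.
- **(R2)** $\omega\circ\sigma_t=\omega$ *for real* $t$; $\ \omega(pb)=\omega(b\,\sigma_{-i}p)$; *and* $z\mapsto\omega(c\,\sigma_zb)$ *is entire.*
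- **(R3)** $\omega\circ\iota_k=\varphi$ *on* $\mathcal I$.
- **(R4)** $\|\iota_k(x_\alpha)b\|_\omega\to0$ *for every bounded net $x_\alpha\in N_a$ converging strongly to $0$.*

*Then there are $(M,\psi)$ and a unital $*$-homomorphism $\pi:\mathcal P\to M$ with weak\* dense range such that*
$$\sigma_t^\psi\pi=\pi\sigma_t,\qquad \pi(\mathcal B)\subset\mathfrak n_\psi,\qquad\langle\Lambda\pi b,\Lambda\pi c\rangle=\omega(c^*b).$$
*Each $\pi\iota_k$ extends to an embedding $j_k:N\to M$. Every $*$-automorphism of $\mathcal P$ preserving $\mathcal B$ and $\omega$ induces a $\psi$-preserving automorphism of $M$.*

*Proof.* Put $\langle b,c\rangle=\omega(c^*b)$. By (R2), the functions $\omega(c\,\sigma_zb)$ and $\omega(\sigma_{-z}(c)b)=\omega(b\,\sigma_{-z-i}c)$ are entire and agree on $\mathbb R$. Hence they agree everywhere. Together with (R2), this gives
$$\langle\sigma_zb,c\rangle=\langle b,\sigma_{-\bar z}c\rangle,\qquad\langle b^*,c^*\rangle=\langle\sigma_{-i}c,b\rangle.\tag{2.2}$$
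The null space of the form is a left ideal, and by (2.2) it is invariant under $*$ and $\sigma_z$. So the quotient $\mathfrak A$ of $\mathcal B$ is a $*$-algebra with an inner product. Its involution is closable by (2.2).

Left multiplications by elements of $\mathcal P$ are bounded by (R1). The map $b\mapsto\sigma_{i/2}(b)^*$ is isometric by (2.2) and reverses products, so right multiplications are bounded too. By (R3), for $a\in\mathcal I$ and $p,q\in\mathcal P$,
$$\big(p\,\iota_k(e_\mu)\big)\big(\iota_k(a)q\big)\longrightarrow p\,\iota_k(a)q\quad\text{in }\|\cdot\|_\omega .$$
Hence $\mathfrak A^2$ is dense in $\mathfrak A$. We have verified the axioms of a Tomita algebra [T, Definition VI.2.1].

Let $M$ be its left von Neumann algebra and $\psi$ its canonical weight. By [T, Theorems VI.2.2 and VII.2.5], the completion of $\mathfrak A$ is $L^2(M,\psi)$ and the modular unitaries extend the maps $\sigma_t$. Let $\pi(p)$ be left multiplication by $p$. Since $\pi(p)\pi(\mathcal B)\subset\pi(\mathcal B)$ and $1$ is in the strong closure of $\pi(\mathcal B)$, we have $\pi(p)\in M$. The assertion about automorphisms holds because $(M,\psi)$ is canonically attached to the left Hilbert algebra $\mathfrak A$.

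By (R1) and (R4), $\pi\iota_k$ is contractive and strongly continuous on bounded sets. By Kaplansky's theorem it extends to a normal unital $*$-homomorphism $j_k$, which intertwines the modular groups. The normal weight $\psi\circ j_k$ is $\sigma^\varphi$-invariant and agrees with $\varphi$ on $a^*a$ for $a\in\mathcal I$. In particular it is semifinite, so it equals $\varphi$ by (F3). ∎

## 3. Semicircular elements and finite chains

Let $\eta$ be a symmetric Markov map. For a formal word $w=x_0sx_1\cdots sx_m$ with $x_k\in N$, define $W(w)\in N$ as a sum over the noncrossing pairings of the $m$ letters $s$. The term for a pairing is obtained by replacing the left letter of each pair by "$\eta($" and the right letter by "$)$". For example, $W(x)=x$, $W(sxs)=\eta(x)$, and
$$W(sxsyszs)=\eta(x)\,y\,\eta(z)+\eta(x\,\eta(y)\,z).$$
If $m$ is odd, then $W(w)=0$.

**Proposition 3.1.** *There are an embedding $(N,\varphi)\subset(M,\psi)$, with expectation $E$, and a selfadjoint $s\in M$ fixed by $\sigma^\psi$, such that $E(w)=W(w)$ for every word $w$.*

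*Proof.* Put $H_0=L^2(N)$. Inductively, Stinespring's theorem gives a Hilbert space $H_{n+1}$ with a normal unital representation of $N$, and an isometry $\ell_n:H_n\to H_{n+1}$ with $\ell_n^*x\ell_n=\eta(x)$ on $H_n$. On $\bigoplus_nH_n$, these isometries define an isometry $\ell$ with
$$\ell^*x\ell=\eta(x),\qquad \ell^*H_0=0.$$

Let $V$ be the inclusion of $H_0$, and substitute $\ell+\ell^*$ for $s$. In the expansion of $V^*wV$, a term vanishes unless its letters $\ell^*$ and $\ell$ match as opening and closing parentheses. Hence
$$V^*wV=W(w).\tag{3.1}$$

Let $\mathcal P$ be the unital algebraic free product $N_a*\mathbb C[s]$, with $s^*=s=\sigma_z(s)$. Let $\mathcal B$ be the ideal generated by $\mathcal I$. The map $W:\mathcal P\to N_a$ is $N_a$-bimodular, commutes with $\sigma_z$, and sends $\mathcal B$ into $\mathcal I$. We check the hypotheses of Lemma 2.2 for $\omega=\varphi\circ W$.

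Positivity and (R1) follow from (3.1). Condition (R3) and invariance under real $\sigma_t$ are clear. For $b\in\mathcal B$, the map $x\mapsto\varphi(V^*b^*xbV)$ is a normal positive functional on $N$, since it is finite at $1$. This gives (R4).

It suffices to check $\omega(pb)=\omega(b\,\sigma_{-i}p)$ for generators $p$. For $p\in N_a$ it follows from (2.1). For $p=s$, let $b$ be a word with a letter in $\mathcal I$. Sorting pairings by the partner of the first, respectively last, letter $s$ gives
$$W(sb)=\sum_{b=b'sb''}\eta(W(b'))\,W(b''),\qquad W(bs)=\sum_{b=b'sb''}W(b')\,\eta(W(b'')).$$
In each term one of $W(b')$, $W(b'')$ lies in $\mathcal I$. Lemma 2.1(a) gives $\omega(sb)=\omega(bs)$.

Finally, if $c=paq$ with $a\in\mathcal I$, then
$$\omega(c\,\sigma_zb)=\theta_a\Big(W\big(\sigma_{i/2}(q)\,\sigma_{z+i/2}(b)\,\sigma_{-i/2}(p)\big)\Big),$$
which is entire in $z$.

Lemma 2.2 now gives $(M,\psi)$, the embedding, and the element $\pi(s)$. For $a,c\in\mathcal I$ and $p\in\mathcal P$,
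$$\langle E(\pi p)\Lambda a,\Lambda c\rangle=\omega(c^*pa)=\langle W(p)\Lambda a,\Lambda c\rangle .$$
Hence $E\pi=W$. The formula extends to letters in $N$ by separate weak* continuity. ∎

The next lemma supplies the properties of amalgamated free products that we need, for arbitrary weights.

**Lemma 3.2.** *Given embeddings $\rho_r:N\to M_r$, $r=1,2$, there are embeddings $\kappa_r:M_r\to M$ such that:*

(a) $\kappa_1\rho_1=\kappa_2\rho_2$ *and* $\kappa_1^\dagger\kappa_2=\rho_1\rho_2^\dagger$;

(b) *for every von Neumann algebra $B$ with $\rho_1(N)\subset B\subset M_1$, the map $\kappa_1^\dagger$ sends $\kappa_1(B)\vee\kappa_2(M_2)$ into $B$.*

*Proof.* Give $Q=M_1\oplus M_2$ the direct sum weight and put
$$\eta(y_1,y_2)=(\rho_1\rho_2^\dagger y_2,\ \rho_2\rho_1^\dagger y_1).$$
This is a symmetric Markov map. It restricts to an involutive automorphism of $D=\rho_1(N)\oplus\rho_2(N)$, and $Q=D+\ker\eta$. Proposition 3.1 gives $s\in\tilde Q\supset Q$ and $E:\tilde Q\to Q$.

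The elements $E(s^m)$ are the scalar moments of the standard semicircle law. This law has no atom and $E$ is faithful, so $\ker s=0$. Hence $v=\operatorname{sign}(s)$ is a selfadjoint unitary fixed by the modular group. It is a bounded strong limit of odd polynomials in $s$.

For $d\in D$,
$$E\big(|ds-s\eta(d)|^2\big)=\eta(d^*d)-\eta(d)^*\eta(d)=0 .$$
So $ds=s\eta(d)$, and consequently $vdv=\eta(d)$.

Next let $y\in\ker\eta$ and let $m$ be odd. Every pairing in $s^mys^n$ has a pair enclosing $y$, and the innermost such pair contributes $\eta(y)=0$. So $E(vyv)=0$. Together these two cases give
$$E(vyv)=\eta(y)\qquad(y\in Q).$$

Put $e=(1,0)$. Then $vev=1-e$, and $e$ is fixed by the modular group. Take $M=e\tilde Qe$ with the restricted weight, and set
$$\kappa_1(y)=(y,0),\qquad\kappa_2(y)=v(0,y)v.$$
These are embeddings, and $\kappa_1^\dagger=E|_M$. The identities above give (a). By the formula for $W$, the expectation $E$ maps the von Neumann algebra generated by $B\oplus M_2$ and $s$ into $B\oplus M_2$. This gives (b). ∎

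**Lemma 3.3.** *If $S_1,\dots,S_m$ are factorizable, there is a Markov process $(j_0,\dots,j_m)$ with $j_r^\dagger j_t=S_{r+1}\cdots S_t$ for $r<t$. In particular, products of factorizable maps are factorizable.*

*Proof.* Suppose $j_0,\dots,j_{m-1}$ have been constructed in $M_1$. Write $S_m=\rho^\dagger\rho'$ with embeddings into $M_2$. Apply Lemma 3.2 to $j_{m-1}$ and $\rho$, identify $M_1$ with its image, and put $j_m=\kappa_2\rho'$.

Then $E_{M_1}j_m=j_{m-1}S_m$. By induction, this gives the first identity in (1.1) and the formula for $j_r^\dagger j_m$.

The second identity is trivial for $t=m$. For $t<m$, let $B$ be generated by $j_t(N),\dots,j_{m-1}(N)$, and let $C=B\vee j_m(N)$. Lemma 3.2(b) gives $E_{M_1}E_C=E_B$. Taking adjoints on $L^2$ gives $E_CE_{M_1}=E_B$. Hence $E_Cj_r=E_Bj_r$ for $r\le t$, and induction finishes the proof. ∎

## 4. Limits of processes

For a set $K$, let $\mathcal P$ be the unital algebraic free product of copies $\iota_k(N_a)$, $k\in K$, and define $\mathcal B$ as in Section 2. A process $(j_k)$ in $(M,\psi)$ defines a homomorphism $\pi:\mathcal P\to M$ with $\pi\iota_k=j_k$ and $\pi(\mathcal B)\subset\mathfrak m_\psi$. We call $\omega=\psi\circ\pi|_{\mathcal B}$ its *law*.

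By (2.1) and (F1), every law satisfies (R1)–(R3). Moreover, the following have bounds independent of the process:

- $|\omega(b)|$, for fixed $b$; we call this bound $C(b)$;
- the norms of left and right multiplication by a fixed $p\in\mathcal P$;
- $|\omega(c\,\sigma_zb)|$, for fixed $b,c$ and $z$ in a compact set.

In particular, every net of laws has a pointwise cluster point.

**Proposition 4.1.** *Let $(j_k^\nu)_{k\in K}$ be a net of processes such that $(j_l^\nu)^\dagger j_k^\nu\to S_{lk}$ for all $k,l$, where the $S_{lk}$ are Markov maps. Then every cluster point $\omega$ of their laws satisfies (R1)–(R4). The resulting process satisfies $j_l^\dagger j_k=S_{lk}$.*

*Proof.* Conditions (R1)–(R3) pass to the limit, with Montel's theorem giving analyticity.

Let $\mathcal B_0$ be the set of $b$ for which (R4) holds for every $k$. By (R1), it is a $\|\cdot\|_\omega$-closed subspace of $\mathcal B$. For $a\in\mathcal I$, $q\in\mathcal P$ and $x\in N_a$, the law $\omega_\nu$ satisfies
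$$\|\iota_k(x)\iota_l(a)q\|_{\omega_\nu}^2\le C'_q\,\big\langle\big((j_l^\nu)^\dagger j_k^\nu\big)(x^*x)\Lambda a,\Lambda a\big\rangle .$$
By Lemma 2.1(b), it follows that
$$\|\iota_k(x)\iota_l(a)q\|_\omega^2\le C'_q\,\langle S_{lk}(x^*x)\Lambda a,\Lambda a\rangle .$$
Since $S_{lk}$ is normal, $\iota_l(a)q\in\mathcal B_0$.

Now let $b\in\mathcal B_0$ and $y\in N_a$. The elements $\iota_l(ye_\mu)b$ belong to $\mathcal B_0$ by what we just proved. They converge to $\iota_l(y)b$ because $b\in\mathcal B_0$. Thus $\mathcal B_0$ is a left ideal containing every $\iota_l(a)q$, so $\mathcal B_0=\mathcal B$.

Finally, for $a,c\in\mathcal I$,
$$\langle\Lambda j_ka,\Lambda j_lc\rangle=\omega(\iota_l(c)^*\iota_k(a))=\langle\hat S_{lk}\Lambda a,\Lambda c\rangle,$$
so $j_l^\dagger j_k=S_{lk}$. ∎

**Corollary 4.2.** *If factorizable maps $S_\nu$ converge to a symmetric Markov map $S$, then $S$ is factorizable.*

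*Proof.* Both $\hat S_\nu$ and $\hat S_\nu^*$ converge weakly to $\hat S$. Apply Proposition 4.1 with $K=\{0,1\}$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

A dilation gives the factorization $T_t=J^\dagger(U_tJ)$. Conversely, suppose every $T_t$ is factorizable. Exchanging the two embeddings in a factorization gives a Markov map $T_t'$ that induces $\hat T_t^*$.

**Step 1: almost stationary processes.** Consider pairs $\nu=(F,m)$, with $F\subset\mathbb R$ finite and nonempty and $m\ge1$, directed in the usual way. Since $\mathbb R$ is amenable as a discrete group, there is a finite nonempty $D\subset\mathbb R$ with
$$|(D+h)\,\triangle\, D|\le|D|/m\qquad(h\in F).$$

Lemma 3.3 gives a Markov process $(\rho_t)_{t\in F+D}$ in some $(Q,\chi)$, with $\rho_r^\dagger\rho_t=T_{t-r}$ for $r\le t$. For all other real $t$, let $\rho_t$ be any one of these embeddings. Define
$$M_\nu=\bigoplus_{d\in D}Q,\qquad\psi_\nu=\frac1{|D|}\bigoplus_{d\in D}\chi,\qquad j_t^\nu=\bigoplus_{d\in D}\rho_{t+d}.$$

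The law $\omega_\nu$ of this process is the average of the laws of the shifted processes $(\rho_{t+d})_t$. Let $\beta_h$ be the automorphism of $\mathcal P$ with $\beta_h\iota_t=\iota_{t+h}$. Then
$$|\omega_\nu(\beta_hb)-\omega_\nu(b)|\le C(b)/m\qquad(h\in F).\tag{5.1}$$

For $r\le t$ in $F$, we have $(j_r^\nu)^\dagger j_t^\nu=T_{t-r}$ and $(j_t^\nu)^\dagger j_r^\nu=T'_{t-r}$. For $a\in\mathcal I$, the Markov property of $(\rho_t)$ also gives
$$\omega_\nu(b^*\iota_t(a))=\omega_\nu(b^*\iota_r(T_{t-r}a)),\qquad\omega_\nu(c^*\iota_r(a))=\omega_\nu(c^*\iota_t(T'_{t-r}a)).\tag{5.2}$$
Here $b$ is any nonempty product of elements of $\iota_u(\mathcal I)$ with $u\in F$ and $u\le r$, and $c$ is any such product with $u\ge t$.

**Step 2: the limit.** Proposition 4.1 gives a cluster point $\omega$ and a process $(j_t)_{t\in\mathbb R}$ generating some $(M,\psi)$. By (5.1), $\omega$ is invariant under every $\beta_h$. Lemma 2.2 therefore gives $\psi$-preserving automorphisms $U_h$ with $U_hj_t=j_{t+h}$. They form a group. With $J=j_0$, we get $J^\dagger U_tJ=T_t$ for $t\ge0$.

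The identities (5.2) hold for $\omega$ at all real times. By (F2), the products appearing there span dense subspaces of the ranges of $\hat E_{\le r}$ and $\hat E_{\ge t}$. This proves (1.1) on $\mathcal I$, and hence on $N$ by normality.

**Step 3: continuity.** For $a\in\mathcal I$,
$$\|j_t(a)-j_r(a)\|_2^2=2\|a\|_2^2-2\operatorname{Re}\langle\hat T_{|t-r|}\Lambda a,\Lambda a\rangle .$$
By Lemma 2.1(b), $t\mapsto\Lambda(j_ta)$ is continuous. By (2.1), the bounded function $t\mapsto j_t(a)$ is then strongly continuous.

It follows that $t\mapsto\Lambda(U_ty)$ is continuous for every product $y=j_{t_1}(a_1)\cdots j_{t_n}(a_n)$ with $a_k\in\mathcal I$. By (F2), the unitary group $(\hat U_t)$ is strongly continuous. It implements $(U_t)$, which is therefore point-weak* continuous. ∎

### Proof of Theorem A

First let $\eta$ be any symmetric Markov map, and take $s$ and $E$ from Proposition 3.1. The unitary $e^{i\sqrt\varepsilon s}$ is fixed by the modular group, so conjugation by it preserves the weight. Thus
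$$S_\varepsilon(x)=E\big(e^{i\sqrt\varepsilon s}\,x\,e^{-i\sqrt\varepsilon s}\big)$$
is factorizable. Since $E([s,x])=0$ and $E([s,[s,x]])=2x-2\eta(x)$, we have
$$S_\varepsilon=\mathrm{id}+\varepsilon(\eta-\mathrm{id})+O(\varepsilon^{3/2})$$
in the norm of operators on $N$. Consequently, in norm,
$$(S_{t/n})^n\longrightarrow e^{t(\eta-\mathrm{id})}=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\eta^k.$$
The limit is a symmetric Markov map. By Lemma 3.3 and Corollary 4.2, it is factorizable.

Now let $(T_t)$ be a symmetric Markov semigroup. By Lemma 2.1(b), $(\hat T_t)$ is a continuous semigroup of selfadjoint contractions. So $\hat T_t=e^{-tA}$ with $A$ positive and selfadjoint. Taking $\eta=T_h$ above shows that $\exp\big(\frac th(T_h-\mathrm{id})\big)$ is factorizable. By the spectral theorem, its $L^2$ operator satisfies
$$\exp\Big(\frac th\big(e^{-hA}-1\big)\Big)\longrightarrow e^{-tA}\quad\text{strongly as }h\downarrow0 .$$
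Corollary 4.2 shows that $T_t$ is factorizable. Theorem B now applies, with $T_t'=T_t$.

Finally, $\psi(1)=\varphi(1)$. If $\varphi$ is a trace, then $\sigma^\psi$ fixes every $j_t(N)$. These algebras generate $M$, so $\psi$ is a trace. ∎

## 6. Proof of Theorem C

Let $m$ be a continuous positive definite function on $G$ with $m(e)=1$. The Fourier multiplier $\Phi_m:\lambda_g\mapsto m(g)\lambda_g$ is a Markov map for the Plancherel weight, and $\hat\Phi_m$ is multiplication by $m$ on $L^2(G)$. Recall also that $\sigma_t(\lambda_g)=\Delta_G(g)^{it}\lambda_g$.

The next lemma extends, to all locally compact groups, a necessary condition familiar in the discrete setting from [HM, LZ].

**Lemma 6.1.** *If $\Phi_m$ is factorizable, there are a von Neumann algebra $P$ with a faithful normal tracial state $\tau$ and unitaries $u_g\in P$ such that $u_e=1$ and $\tau(u_h^*u_g)=m(h^{-1}g)$.*

*Proof.* Write $\Phi_m=j_0^\dagger j_1$ with embeddings into $M$. Put $w_g=j_1(\lambda_g)$ and $u_g=w_gj_0(\lambda_g)^*$. The unitaries $u_g$ are fixed by the modular group, and
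$$j_0^\dagger(u_h^*u_g)=\lambda_h\,\Phi_m(\lambda_{h^{-1}g})\,\lambda_g^*=m(h^{-1}g)1.\tag{6.1}$$

For $f\in C_c(G)$,
$$\|(j_0-j_1)\lambda(f)\|_2^2=2\int_G(1-\operatorname{Re}m)|f|^2.\tag{6.2}$$
Choose $f_\nu\in C_c(G)$ of $L^2$ norm one, with supports shrinking to $e$, and put $x_\nu=\lambda(f_\nu)$. For fixed $g$, the elements $\lambda_g^*x_\nu\lambda_g$ also come from an $L^2$-bounded net of functions with supports shrinking to $e$. We have
$$u_gj_0(x_\nu)u_g^*-j_0(x_\nu)=w_g\,(j_0-j_1)(\lambda_g^*x_\nu\lambda_g)\,w_g^*+(j_1-j_0)(x_\nu).$$
By (6.2) and (2.1), this tends to $0$ in $\|\cdot\|_2$. Hence the unit vectors $\xi_\nu=\Lambda(j_0x_\nu)$ satisfy
$$\|u_g\xi_\nu-\mathcal Ju_g^*\mathcal J\xi_\nu\|\to0 .$$

Let $\tau$ be a weak* cluster point of their vector states on $M$. Since $\mathcal Ju_g^*\mathcal J$ is a unitary in $M'$, we get $\tau(u_g^*yu_g)=\tau(y)$ for all $y\in M$. Thus $\tau$ is tracial on the C*-algebra generated by the $u_g$. By (6.1), it has the required values. Pass to its GNS representation. ∎

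**Lemma 6.2.** *Let $q:G\to L$ be a continuous homomorphism onto a Lie group. Suppose $m=f\circ q$ with $f$ smooth, and $\Phi_m$ is factorizable. Then $([X,Y]f)(e)=0$ for all left-invariant vector fields $X,Y$ on $L$.*

*Proof.* Take the unitaries from Lemma 6.1. Since $\|u_g-u_h\|_2^2=2-2\operatorname{Re}m(h^{-1}g)$, the unitary $u_g$ depends only on $q(g)$. We may therefore index them by $L$. Smoothness of $f$ gives
$$\Big\langle\frac{u_{\exp tX}-1}{t},\frac{u_{\exp rY}-1}{r}\Big\rangle\longrightarrow-(YXf)(e)\qquad(t,r\to0).$$
Taking $Y=X$ shows that $D_X=\lim_{t\to0}(u_{\exp tX}-1)/t$ exists in $L^2(P)$.

Every unitary $u$ satisfies $\|(u-1)+(u-1)^*\|_1=\|u-1\|_2^2$. Hence $D_X^*=-D_X$. It follows that $(YXf)(e)=\tau(D_YD_X)$, which is symmetric in $X$ and $Y$. ∎

*Proof of Theorem C.* Suppose $G$ is connected and nonabelian. By the Gleason–Yamabe theorem, every neighbourhood of $e$ contains a compact normal subgroup with Lie quotient. Choosing a neighbourhood that omits a nontrivial commutator gives a connected nonabelian Lie quotient $q:G\to L$.

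Pick $Z=[X,Y]\ne0$ in its Lie algebra. In the regular representation of $L$, the operator $d\lambda(Z)$ is nonzero on $C_c^\infty(L)$. By polarization, there is a unit vector $\xi\in C_c^\infty(L)$ for which $f(l)=\langle\lambda_l\xi,\xi\rangle$ satisfies $(Zf)(e)\ne0$.

The Markov semigroup $T_t=\exp\big(t(\Phi_{f\circ q}-\mathrm{id})\big)$ is norm continuous and has symbols $e^{t(f-1)}\circ q$. For $t>0$,
$$\big(Ze^{t(f-1)}\big)(e)=t\,(Zf)(e)\ne0.$$
By Lemma 6.2, $T_t$ is not factorizable.

If $G$ is abelian, Bochner's theorem writes any symbol as $m(g)=\int_{\hat G}\gamma(g)\,d\mu(\gamma)$, with $\mu$ a probability measure. The embeddings
$$\lambda_g\mapsto1\otimes\lambda_g,\qquad\lambda_g\mapsto(\gamma\mapsto\gamma(g))\otimes\lambda_g$$
into $L^\infty(\hat G,\mu)\,\bar\otimes\,\mathrm{VN}(G)$ factorize $\Phi_m$. Apply Theorem B. ∎

## 7. Proof of Theorem D

### A semigroup with no injective dilation

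Let $\Gamma$ be the free product of fifteen groups of order two, with generators $g_1,\dots,g_{15}$, and put $g_0=e$. Let $\alpha$ be the Bernoulli action on $A=L^\infty(\{0,1\}^\Gamma)\cong L^\infty[0,1]$. It is measure preserving and essentially free. On $N=A\otimes M_{16}(\mathbb C)$, with its normalized trace, define
$$\eta\Big(\sum_{k,l=0}^{15}x_{kl}\otimes e_{kl}\Big)=\sum_{k=0}^{15}\alpha_{g_k}(x_{kk})\otimes e_{kk},\qquad T_t=e^{t(\eta-\mathrm{id})}.$$
Since $g_k^2=e$, the map $\eta$ is a symmetric Markov map. With $c=(1-e^{-2t})/2$,
$$T_t(a\otimes e_{kk})=\big((1-c)a+c\,\alpha_{g_k}(a)\big)\otimes e_{kk}.$$

Suppose $T_t=j_0^\dagger j_1$, with embeddings into an injective $(M,\psi)$. We prove that
$$15c\le2\sqrt{14}.\tag{7.1}$$
This fails for large $t$, because $15/2>2\sqrt{14}$.

**Step 1: unitaries.** The weight $\psi$ is a state, and both embeddings take values in its centralizer. The centralizer is the range of a conditional expectation, so it is injective. We may thus assume that $\psi$ is a trace.

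If $T_tx=x$, then $\|j_0x-j_1x\|_2=0$. So $j_0$ and $j_1$ agree on $A\otimes e_{00}$ and on every $1\otimes e_{kk}$. Let $P$ be the corner of $M$ cut by $j_0(1\otimes e_{00})$, with normalized trace $\tau$. Identify $A$ with $j_0(A\otimes e_{00})\subset P$. For $1\le k\le15$, the element
$$u_k=j_0(1\otimes e_{0k})\,j_1(1\otimes e_{k0})$$
is a unitary of $P$. For $a,b\in A$,
$$\tau(bu_kau_k^*)=16\,\psi\big(j_0(b\otimes e_{kk})\,j_1(a\otimes e_{kk})\big)=(1-c)\tau(ba)+c\,\tau(b\,\alpha_{g_k}(a)).\tag{7.2}$$

**Step 2: intertwiners.** Put
$$P_g=\{z\in P:za=\alpha_g(a)z\text{ for all }a\in A\}.$$
For unitaries $a,b\in A$, formula (7.2) gives
$$\langle\alpha_{g_k}(a)u_ka^*,\ \alpha_{g_k}(b)u_kb^*\rangle=c+(1-c)\langle\alpha_{g_k}(a)a^*,\ \alpha_{g_k}(b)b^*\rangle .$$
Hence every convex combination of the unitaries $\alpha_{g_k}(a)u_ka^*$ has squared $L^2$ norm at least $c$. Let $z_k$ be the element of least norm in their $L^2$-closed convex hull. By uniqueness, it is fixed by every map $z\mapsto\alpha_{g_k}(a)za^*$. Thus
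$$z_k\in P_{g_k},\qquad\|z_k\|\le1,\qquad\|z_k\|_2^2\ge c .$$

**Step 3: the norm estimate.** We have $P_gP_h\subset P_{gh}$ and $P_g^*=P_{g^{-1}}$. If $z\in P_g$ with $g\ne e$, then $E_A(z)(a-\alpha_g(a))=0$ for all $a\in A$. Freeness gives $E_A(z)=0$. Therefore the spaces $P_g$ are mutually orthogonal, and the von Neumann algebra $Q$ they generate satisfies
$$L^2(Q)=\bigoplus_{h\in\Gamma}\overline{P_h}^{\,\|\cdot\|_2}.$$

The algebra $Q$ is injective, being a subalgebra of the finite injective algebra $P$. Its trace is therefore amenable, which gives Connes' inequality [BO, Theorem 6.2.7]:
$$\sum_k\|z_k\|_2^2\le\|Z\|,\qquad Z=\sum_kz_k\otimes\bar z_k\ \text{ acting on }L^2(Q)\otimes\overline{L^2(Q)}.$$
Decompose a vector as $\xi=\sum_h\xi_h$ along the first tensor factor. Then $\|(Z\xi)_h\|\le\sum_k\|\xi_{g_kh}\|$. So $\|Z\|$ is at most the norm of the adjacency operator of the $15$-regular tree, which is $2\sqrt{14}$ by Kesten's formula. This proves (7.1), and hence part (1). ∎

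### The case of $B(H)$

Fix a rank-one projection $p\in B(H)$. Call a process, or a factorization, *classical* if every corner $j_k(p)Mj_k(p)$ is commutative. For each $k$, the matrix units of $j_k(B(H))$ then identify $M$ with $A\,\bar\otimes\,B(H)$, where $A$ is commutative and $j_k(x)=1\otimes x$. The expectation $j_k^\dagger$ restricts to a faithful normal state $\mu$ on $A$, so $\psi=\mu\otimes\mathrm{Tr}$. It therefore suffices to carry out Sections 3–5 with classical processes.

Direct sums of classical processes are classical. So are the limits in Proposition 4.1. Indeed, a commutator $q$ of two elements of $\iota_k(p)\mathcal P\iota_k(p)$ satisfies $\|qb\|_{\omega_\nu}=0$ for all $b$ and $\nu$, so $\pi(q)=0$ in the limit.

In Lemma 3.2, for $M_r=A_r\,\bar\otimes\,B(H)$, use instead $M=A_1\,\bar\otimes\,A_2\,\bar\otimes\,B(H)$. Properties (a) and (b) hold, and abelian projections of $M_r$ remain abelian in $M$. Hence Lemma 3.3, Corollary 4.2 and Theorem B hold for classical factorizations and processes.

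It remains to factorize $e^{t(\eta-\mathrm{id})}$ classically when $\eta$ is a symmetric Markov map. Take a Kraus decomposition $\eta(x)=\sum b_k^*xb_k$. Symmetry gives $\eta(x)=\sum b_kxb_k^*$ as well. Averaging the two expressions and taking real and imaginary parts of the $b_k$, we obtain
$$\eta(x)=\sum_ka_kxa_k,\qquad a_k=a_k^*,\qquad\sum_ka_k^2=1 .$$
The maps $L_k=\frac12[a_k,[a_k,\cdot\,]]$ are positive operators on the Hilbert–Schmidt class, and their sum converges strongly to $1-\hat\eta$.

If $\gamma$ is a standard Gaussian variable, then
$$e^{-tL_k}(x)=\mathbb E\big[e^{i\sqrt t\gamma a_k}\,x\,e^{-i\sqrt t\gamma a_k}\big],$$
which is a classical factorization. For a finite set $F$ of indices, the Lie product formula converges in norm both on $B(H)$ and on the trace class. It shows that $\exp(-t\sum_{k\in F}L_k)$ is a symmetric Markov map and is classically factorizable. Letting $F$ increase gives the same conclusion for $e^{t(\eta-\mathrm{id})}$. The rest of the proof of Theorem A now applies unchanged. ∎
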